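\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathscr D}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\ds}{\,\mathrm ds}
\newcommand{\dr}{\,\mathrm dr}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\scalp}[1]{\langle #1\rangle}
\newcommand{\ut}{\widetilde u}
\newcommand{\yt}{\widetilde y}

\title{On the transmission problem for the shape derivative\\
of a polygonal inclusion: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

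\begin{document}
\maketitle

\begin{abstract}
The electrostatic potential in a planar body with a polygonal inclusion
depends differentiably on the shape of the inclusion. By a theorem of Hanke,
the derivative is the unique solution of the transmission problem known from
smooth inclusions, in a space which admits certain corner singularities. We
give a short and self-contained proof. Instead of constructing a solution and
then identifying it with the derivative, we verify that the derivative is a
solution. The verification rests on one pointwise identity and one integration
by parts, both carried out away from the vertices. It also yields the singular
part of the derivative in closed form.
\end{abstract}

\noindent\textbf{AMS subject classifications.} 35B65, 35J25, 35R30, 49Q10

\section{Introduction}

In electric impedance tomography one drives currents through the surface of a
body and tries to infer its conductivity from the resulting voltages; see,
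e.g., \cite{MuSi12}. If the body consists of two known materials, only the
interface between them has to be found. Iterative methods for this task, and
the analysis of their stability, require the derivative of the potential with
respect to displacements of the interface. This is the \emph{shape derivative},
whose general theory is presented in \cite{HePi05,SoZo92}.

For smooth interfaces Hettlich and Rundell~\cite{HeRu98} described the shape
derivative by a transmission problem. Polygons were taken up by Beretta,
Francini, and Vessella~\cite{BFV17} and by Beretta, Micheletti, Perotto, and
Santacesaria~\cite{BMPS18}, who expressed the derivative of the boundary
voltages in terms of an adjoint state. Hanke~\cite{Hank25} then proved that the
transmission problem remains correct for polygons, provided that the energy
space is enlarged by finitely many singular functions. In \cite{Hank24} he used
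this theorem to obtain Lipschitz stability for the recovery of a polygon from
two measurements.

The proof in \cite{Hank25}, which is the only one we know of, has two stages.
First a solution of the transmission problem is built. Its singular part is
found from a $4\times4$ linear system at each vertex, and its regular part from
an auxiliary problem, whose solvability depends on a cancellation of divergent
terms. Then this solution is compared with the shape derivative. Green's
formula outside small disks, and a second passage to the limit with divergent
terms, show that its boundary values obey the formula of \cite{BFV17,BMPS18}.
Holmgren's theorem carries the equality into the body.

In this paper we show that both stages can be omitted. The shape derivative is
the material derivative minus a convective term, and all its properties can be
read off from this representation. The transmission conditions are only imposed
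on the open edges, so they can be checked with test functions that vanish near
the vertices. The singular part is a directional derivative of the singular
part of the potential, so there is nothing to solve for. Uniqueness follows by
separation of variables.

The ingredients are classical. The route through the material derivative is the
usual one for smooth interfaces \cite{ADK08,HeRu98}. Our identity
\eqref{eq:identity} is of Rellich type, and its divergence appears in Afraites,
Dambrine, and Kateb~\cite{ADK08}. It can also be read as Cartan's formula for
the electric current, a point of view developed by Hiptmair and
Li~\cite{HiLi13}. Corner singularities of material and shape derivatives were
studied for plane elasticity by Bochniak and S\"andig~\cite{BoSa99}. Our
contribution is to show that the direct route gives the full theorem of
\cite{Hank25}.

The paper is organized as follows. Section~\ref{sec:setting} fixes the setting.
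Sections~\ref{sec:corner} and~\ref{sec:existence} supply the necessary facts
about the potential and its differentiability. These are largely known, but we
include proofs, so that only textbook results are taken for granted. In
Section~\ref{sec:unique} we introduce the solution space and prove uniqueness,
and Section~\ref{sec:main} contains the main theorem. Insulators and perfect
conductors are treated in Section~\ref{sec:degenerate}.

\section{The conductivity problem and its shape derivative}
\label{sec:setting}

Let $\Omega\subset\R^2$ be a bounded, simply connected Lipschitz domain, and let
$\D$ be the interior of a simple closed polygon, with
$\overline\D\subset\Omega$. The vertices of $\D$ are $x_1,\dots,x_n$, with
interior angles $\alpha_i\in(0,2\pi)\setminus\{\pi\}$. Edges are always
understood without their endpoints. For $a\in\R^2$ we write
$a^\perp=(-a_2,a_1)$, so that $a^\perp\cdot b=-a\cdot b^\perp$. Exterior unit
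normals are denoted by $\nu$, and $\tau=\nu^\perp$ is the tangent. The
superscripts $-$ and $+$ indicate restrictions to $\D$ and to
$\Omega\setminus\overline\D$.

The conductivity $\sigma$ equals $k$ in $\D$ and $1$ elsewhere, where
$0<k<\infty$ and $k\ne1$. Fix a current $f\in L^2(\partial\Omega)$ with mean
zero, and let $H^1_\diamond(\Omega)$ consist of the functions in $H^1(\Omega)$
with mean zero on $\partial\Omega$. The potential $u\in H^1_\diamond(\Omega)$ is
defined by
\begin{equation}\label{eq:forward}
  \int_\Omega\sigma\,\nabla u\cdot\nabla\phi\dx=\int_{\partial\Omega}f\phi\ds
  \qquad\text{for all }\phi\in H^1(\Omega),
\end{equation}
and the measurement is $\Lambda_f(\D)=u|_{\partial\Omega}$. The functions
$u^\pm$ are harmonic, and
\begin{equation}\label{eq:interface}
  u^+=u^-,\qquad \partial_\nu u^+=k\,\partial_\nu u^-\qquad\text{on every edge.}
\end{equation}

Let $h\in W^{1,\infty}(\partial\D)$ be a vector field, with norm $\norm h$. If
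$\norm h$ is small, then $\{x+h(x):x\in\partial\D\}$ bounds a domain $\D_h$, and
we denote the corresponding potential by $u_h$. The shape derivative of $u$ in
direction $h$ is
\begin{equation}\label{eq:def}
  u_h'=\lim_{t\to0}\frac{u_{th}-u}{t}.
\end{equation}
The transmission problem of Hettlich and Rundell asks for a function $w$ with
\begin{subequations}\label{eq:TP}
\begin{gather}
  \Delta w=0\ \text{ in }\Omega\setminus\partial\D,\qquad
  \partial_\nu w=0\ \text{ on }\partial\Omega,\label{eq:TPa}\\
  \partial_\nu w^+-k\,\partial_\nu w^-
   =(1-k)\,\partial_\tau\bigl((h\cdot\nu)\,\partial_\tau u\bigr)
   \quad\text{on every edge},\label{eq:TPb}\\
  w^+-w^-=(1-k)(h\cdot\nu)\,\partial_\nu u^-\quad\text{on every edge},
   \label{eq:TPc}\\
  \int_{\partial\Omega}w\ds=0.\label{eq:TPd}
\end{gather}
\end{subequations}
For a polygon the data in \eqref{eq:TPb} and \eqref{eq:TPc} are in general too
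singular for a solution of finite energy. To specify the proper space we need
to know how $u$ behaves at the vertices.

\section{The potential near the boundary of the polygon}
\label{sec:corner}

Near a point of an edge, let $x^*\in\D$ be the mirror image of
$x\notin\overline\D$. By \eqref{eq:interface} the harmonic functions
$u^+(x)-u^-(x^*)$ and $u^+(x)+ku^-(x^*)$ have vanishing Dirichlet and Neumann
data on the edge, respectively. The reflection principle therefore shows that
$u^\pm$ are smooth up to the edges.

Next choose disjoint disks $\B_i\subset\Omega$ of radius $R$ about the vertices
$x_i$, each cut by $\partial\D$ into two sectors. In $\B_i$ we use polar
coordinates $(r,\theta)$ for which $\D$ corresponds to $0<\theta<\alpha_i$. We
fix $i$ and suppress it where possible. In $\B$ the conductivity depends on
$\theta$ only, and we set
$\scalp{y,z}=\int_0^{2\pi}\sigma yz\,\mathrm d\theta$. By the spectral theorem
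there is an orthonormal basis $y_0,y_1,\dots$ for this inner product, consisting
of $2\pi$-periodic $H^1$ functions with
\begin{equation}\label{eq:eigen}
  \scalp{y_j',z'}=\gamma_j^2\scalp{y_j,z}
  \qquad\text{for all $2\pi$-periodic $z\in H^1$},
\end{equation}
where $0=\gamma_0<\gamma_1\le\gamma_2\le\dots$ and $y_0$ is constant. Thus
$r^{\gamma_j}y_j(\theta)$ is harmonic in both sectors.

Lemmas~\ref{lem:gamma} and~\ref{lem:H2} below go back to Bellout, Friedman, and
Isakov~\cite{BFI92}, whose results are also the starting point of \cite{Hank25}.

\begin{lemma}\label{lem:gamma}
The exponents satisfy $1/2<\gamma_1<1<\gamma_2$.
\end{lemma}

\begin{proof}
Measure the angle $t\in(-\pi,\pi)$ from the bisector of the corner. By symmetry
the eigenfunctions can be taken even or odd in $t$. For $\gamma>0$ an even one
is a multiple of $\cos\gamma t$ on $(0,\alpha/2)$ and of $\cos\gamma(\pi-t)$ on
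$(\alpha/2,\pi)$. For an odd one the cosines become sines. Matching $y$ and
$\sigma y'$ at $t=\alpha/2$ gives
\[
  (k+1)\sin\gamma\pi=\pm(k-1)\sin\gamma(\pi-\alpha),
\]
with one sign for each parity, and one eigenfunction for each root. The quotient
$\sin(\gamma\pi)/\sin(\gamma|\pi-\alpha|)$ is strictly decreasing on $(0,1]$,
because $x\cot x$ decreases on $(0,\pi)$. It exceeds one at $\gamma=1/2$ and
vanishes at $\gamma=1$. As $0<|k-1|<k+1$, the two equations together have
exactly one root in $(0,1]$, and it lies in $(1/2,1)$.
\end{proof}

The next lemma will give both the expansion of $u$ and the uniqueness for
\eqref{eq:TP}.

\begin{lemma}\label{lem:separation}
Let $w=w_0+r^{\gamma_1-1}\yt(\theta)$ in $\B$, where
$w_0\in H^1(\B\setminus\partial\D)$ and $\yt$ is piecewise smooth. Suppose that
$w$ belongs to $H^1_{\rm loc}(\B\setminus\{x_i\})$ and solves
$\nabla\cdot(\sigma\nabla w)=0$ weakly in $\B\setminus\{x_i\}$. Then $\yt=0$, and
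$w=\sum_{j\ge0}\beta_jr^{\gamma_j}y_j(\theta)$ in $L^2(\B)$ with constants
$\beta_j$.
\end{lemma}

\begin{proof}
Put $c_j(r)=\scalp{w(r,\cdot),y_j}$. Testing the equation with
$\eta(r)y_j(\theta)$, $\eta\in C_0^\infty(0,R)$, and using \eqref{eq:eigen} we
find $r(rc_j')'=\gamma_j^2c_j$. Hence
\[
  d_j(r):=\scalp{w_0(r,\cdot),y_j}
  =\beta_jr^{\gamma_j}+b_jr^{-\gamma_j}-\scalp{\yt,y_j}\,r^{\gamma_1-1},
\]
with $\log r$ in place of $r^{-\gamma_j}$ if $j=0$. By Lemma~\ref{lem:gamma} the
exponent $\gamma_1-1\in(-1/2,0)$ is different from every $-\gamma_j$. So
$|rd_j'(r)|$ stays away from zero as $r\to0$, unless $b_j=\scalp{\yt,y_j}=0$.
But $\int_0^R|d_j'|^2r\dr$ is finite, because $\nabla w_0$ is square integrable.
Thus $b_j=\scalp{\yt,y_j}=0$ for all $j$, and the $y_j$ are complete.
\end{proof}

Applying this to $w=u$ we obtain the leading singular term of the potential at
$x_i$,
\begin{equation}\label{eq:s}
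  s_i=\beta_{i1}\,r^{\gamma_{i1}}y_{i1}(\theta).
\end{equation}

\begin{lemma}\label{lem:H2}
Near $x_i$ the function $u-s_i$ is of class $H^2$ in both sectors.
\end{lemma}

\begin{proof}
In the polar frame the Hessian of $r^{\gamma_j}y_j$ has the diagonal entries
$\pm\gamma_j(\gamma_j-1)r^{\gamma_j-2}y_j$ and the off-diagonal entries
$(\gamma_j-1)r^{\gamma_j-2}y_j'$. By \eqref{eq:eigen} these Hessians are
mutually orthogonal on every circle, with respect to the weight $\sigma$. Since
$\gamma_2>1$, it follows for $\delta<R$ that
\[
  \int_{\{r<\delta\}\setminus\partial\D}\sigma\,|D^2(u-s_i)|^2\dx
  =2\sum_{j\ge2}\beta_j^2\gamma_j^2(\gamma_j-1)\,\delta^{2\gamma_j-2}.
\]
The sum is finite, because $\sum_j\beta_j^2r^{2\gamma_j}<\infty$ for
$\delta<r<R$ by Parseval's identity.
\end{proof}

\section{Existence of the shape derivative}
\label{sec:existence}

We extend $h$ to a Lipschitz field on $\R^2$, component by component, and
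multiply by a fixed cut-off function. This gives a field $H$ with compact
support in $\Omega$ such that $H=h$ on $\partial\D$ and
$\norm H_{W^{1,\infty}}\le C\norm h$. With
$\A=(\nabla\cdot H)I-DH-(DH)^T$, the \emph{material derivative}
$\dot u\in H^1_\diamond(\Omega)$ is the Lax--Milgram solution of
\begin{equation}\label{eq:material}
  \int_\Omega\sigma\,(\nabla\dot u+\A\nabla u)\cdot\nabla\phi\dx=0
  \qquad\text{for all }\phi\in H^1(\Omega).
\end{equation}
The following result is found in \cite[Section~4]{Hank25}, which builds on
\cite{BMPS18}. Its proof is the standard one of shape calculus
\cite{HePi05,SoZo92}.

\begin{theorem}\label{thm:existence}
The map $h\mapsto u_h\in L^2(\Omega)$ is Fr\'echet differentiable at $h=0$, with
\begin{equation}\label{eq:uprime}
  u_h'=\dot u-H\cdot\nabla u.
\end{equation}
Moreover,
$\norm{\Lambda_f(\D_h)-\Lambda_f(\D)-u_h'}_{L^2(\partial\Omega)}=O(\norm h^2)$.
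\end{theorem}

\begin{proof}
Let $H$ be any Lipschitz extension of $h$ with compact support in $\Omega$, and
let $\eps=\norm H_{W^{1,\infty}}$ be small. Write $w=\dot u-H\cdot\nabla u$, and
note that $\norm{\dot u}_{H^1}=O(\eps)$. The map $\Phi(x)=x+H(x)$ is
bi-Lipschitz and takes $\Omega$ onto $\Omega$ and $\D$ onto $\D_h$. By a change
of variables, $\ut=u_h\circ\Phi\in H^1_\diamond(\Omega)$ satisfies
\eqref{eq:forward} with $\sigma$ replaced by $\sigma A$, where
\[
  A=\det(D\Phi)\,(D\Phi)^{-1}(D\Phi)^{-T}=I+\A+O(\eps^2)\qquad\text{in }L^\infty.
\]
Subtracting \eqref{eq:forward} and \eqref{eq:material}, we obtain for
$e=\ut-u-\dot u$ that
\[
  \int_\Omega\sigma A\nabla e\cdot\nabla\phi\dx
  =-\int_\Omega\sigma\bigl((A-I-\A)\nabla u+(A-I)\nabla\dot u\bigr)
     \cdot\nabla\phi\dx.
\]
The choice $\phi=e$ gives $\norm e_{H^1}=O(\eps^2)$. Since $e=u_h-u-w$ near
$\partial\Omega$, the trace theorem yields the estimate on $\partial\Omega$.

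In the interior we have
\[
  (u_h-u-w)\circ\Phi=e+(\dot u-\dot u\circ\Phi)+Qu,\qquad
  Qv:=v-v\circ\Phi+(H\cdot\nabla v)\circ\Phi.
\]
Integration along the segments from $x$ to $\Phi(x)$ shows that
$\norm{v\circ\Phi-v}_{L^2}\le C\eps\norm v_{H^1}$ for $v\in H^1(\Omega)$. Hence
the second term is $O(\eps^2)$ in $L^2$, and
$\norm{Qv}_{L^2}\le C\eps\norm v_{H^1}$. For smooth $v$, Taylor's theorem and
$H\circ\Phi-H=O(\eps^2)$ give $Qv=O(\eps^2)$. By density
$\norm{Qu}_{L^2}=o(\eps)$, and therefore $\norm{u_h-u-w}_{L^2}=o(\eps)$.

Applied to $tH$, this shows that the limit \eqref{eq:def} exists and equals $w$.
In particular $w$ does not depend on the extension. Being linear in $H$, it is
linear in $h$. The extension with $\eps\le C\norm h$ now gives boundedness and
the asserted remainder estimates.
\end{proof}

\section{Uniqueness for the transmission problem}
\label{sec:unique}

Let $\chi_i\in C_0^\infty(\B_i)$ be a radial cut-off function which equals one
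near $x_i$. Let $S_i$ be the space of all products $\chi_iv$, where $v$ is
harmonic in each of the two sectors at $x_i$ and homogeneous of degree
$\gamma_{i1}-1$. In other words, $v=r^{\gamma_{i1}-1}\yt(\theta)$, where on each
sector $\yt$ is a linear combination of $\cos((\gamma_{i1}-1)\theta)$ and
$\sin((\gamma_{i1}-1)\theta)$. The solution space of \cite{Hank25} is
\[
  V=H^1(\Omega\setminus\partial\D)\oplus S_1\oplus\dots\oplus S_n.
\]
Away from the vertices a function $w\in V$ is of class $H^1$ on both sides of
$\partial\D$. So it has traces on $\partial\Omega$ and on the edges, and if it
is harmonic, Green's formula defines its normal derivatives there. Let $\T$ be
the set of all $\phi\in C^\infty(\overline\Omega)$ which vanish near the
vertices. Then \eqref{eq:TPa} and \eqref{eq:TPb} together are equivalent to
\begin{equation}\label{eq:weak}
  \int_{\Omega\setminus\partial\D}\sigma\,\nabla w\cdot\nabla\phi\dx
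  =(1-k)\int_{\partial\D}(h\cdot\nu)\,\partial_\tau u\,\partial_\tau\phi\ds
  \qquad\text{for all }\phi\in\T.
\end{equation}

As $V$ contains functions of infinite energy, the usual uniqueness argument
applies only after these have been excluded.

\begin{theorem}\label{thm:unique}
Problem \eqref{eq:TP} has at most one solution in $V$.
\end{theorem}

\begin{proof}
The difference $w$ of two solutions has no jumps across the edges and satisfies
\eqref{eq:weak} with right-hand side zero. By Lemma~\ref{lem:separation} its
components in $S_1,\dots,S_n$ vanish, and hence $w\in H^1_\diamond(\Omega)$.
Points in the plane have capacity zero, so $\T$ is dense in $H^1(\Omega)$. We
may thus take $\phi=w$, which gives $w=0$.
\end{proof}

\section{The shape derivative as a solution of the transmission problem}
\label{sec:main}

We can now prove the main result of \cite{Hank25}, Theorems~5.1 and~6.1 in the
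arXiv version, together with a formula for the singular part.

\begin{theorem}\label{thm:main}
For every $h\in W^{1,\infty}(\partial\D)$ the transmission problem \eqref{eq:TP}
has exactly one solution in $V$, and this solution is the shape derivative
$u_h'$. Its component in $S_i$ is $-\chi_i\,h(x_i)\cdot\nabla s_i$, with $s_i$
from \eqref{eq:s}.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:existence} and~\ref{thm:unique} it suffices to check that
$w=\dot u-H\cdot\nabla u$ lies in $V$ and solves \eqref{eq:TP}.

Away from the vertices $H\cdot\nabla u$ is of class $H^1$ on both sides of
$\partial\D$, because $H$ is Lipschitz with compact support and $u^\pm$ are
smooth up to the edges. Near $x_i$ we write
\[
  H\cdot\nabla u=h(x_i)\cdot\nabla s_i+\bigl(H-h(x_i)\bigr)\cdot\nabla s_i
     +H\cdot\nabla(u-s_i).
\]
The first term is harmonic in both sectors and homogeneous of degree
$\gamma_{i1}-1$. The other two are of class $H^1$ in both sectors: the second
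because $H-h(x_i)=O(r)$ makes its gradient $O(r^{\gamma_{i1}-1})$, and the third
by Lemma~\ref{lem:H2}. Hence $w\in V$, with the stated components in $S_i$.

Near $\partial\Omega$ we have $w=\dot u$, which gives \eqref{eq:TPd}. Neither
$\dot u$ nor $\partial_\tau u$ jumps across the edges. As observed in
\cite{Hank25}, this and \eqref{eq:interface} give \eqref{eq:TPc}:
\[
  w^+-w^-=-(h\cdot\nu)(\partial_\nu u^+-\partial_\nu u^-)
  =(1-k)(h\cdot\nu)\,\partial_\nu u^-.
\]

It remains to prove \eqref{eq:weak}. Let
$p=H^\perp\cdot\nabla u=H_1\partial_2u-H_2\partial_1u$. Almost everywhere in
$\Omega\setminus\partial\D$ the product rule gives
\begin{equation}\label{eq:identity}
  \nabla(H\cdot\nabla u)+\A\nabla u
  =(D^2u)H+(\nabla\cdot H)\nabla u-DH\,\nabla u
  =\begin{pmatrix}-\partial_2p\\ \phantom{-}\partial_1p\end{pmatrix}+H\Delta u.
\end{equation}
Since $\Delta u=0$ there, it follows that
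\[
  \nabla w=(\nabla\dot u+\A\nabla u)-(\nabla p)^\perp.
\]
Multiply by $\sigma\nabla\phi$ with $\phi\in\T$, and integrate. The first term
on the right drops out by \eqref{eq:material}. For the second we use
$-(\nabla p)^\perp\cdot\nabla\phi=\nabla\cdot\bigl(p\,(\nabla\phi)^\perp\bigr)$.
The field $p\,(\nabla\phi)^\perp$ vanishes near the vertices and near
$\partial\Omega$, and it belongs to $H^1(\Omega\setminus\partial\D)$. The
divergence theorem on both sides of $\partial\D$, with
$(\nabla\phi)^\perp\cdot\nu=-\partial_\tau\phi$, therefore yields
\begin{equation}\label{eq:flux}
  \int_{\Omega\setminus\partial\D}\sigma\,\nabla w\cdot\nabla\phi\dx
  =\int_{\partial\D}(p^+-kp^-)\,\partial_\tau\phi\ds.
\end{equation}
On the edges
$p^\pm=(h\cdot\nu)\,\partial_\tau u-(h\cdot\tau)\,\partial_\nu u^\pm$. By
\eqref{eq:interface} we thus have $p^+-kp^-=(1-k)(h\cdot\nu)\,\partial_\tau u$,
and \eqref{eq:flux} is \eqref{eq:weak}.
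\end{proof}

\begin{remark}\label{rem:regularity}
The regularity of $u_h'$ is now immediate. Let $\gamma_*=\min_i\gamma_{i1}$, so
that $\gamma_*\in(1/2,1)$. The gradients of the functions in $S_i$ are
$O(r^{\gamma_*-2})$, and hence $V\subset W^{1,q}(\Omega\setminus\partial\D)$
for $1<q<2/(2-\gamma_*)$. By Sobolev's embedding $W^{1,q}\subset H^{2-2/q}$,
\[
  u_h'\in H^\gamma(\Omega\setminus\partial\D)\qquad\text{for every }\gamma<\gamma_*.
\]
Furthermore, $u_h'\in H^1(\Omega\setminus\partial\D)$ if and only if
$\beta_{i1}h(x_i)=0$ for all $i$. Indeed, suppose that $\beta_{i1}h(x_i)\ne0$,
and use a complex coordinate $z$ centered at $x_i$. In at least one sector
$s_i=\operatorname{Re}(cz^{\gamma_{i1}})$ with $c\ne0$. There
$h(x_i)\cdot\nabla s_i=\operatorname{Re}(c'z^{\gamma_{i1}-1})$ with $c'\neq0$,
which has infinite energy.
\end{remark}

\section{Insulating and perfectly conducting polygons}
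\label{sec:degenerate}

The same argument covers the two limiting cases discussed in
\cite[Section~7]{Hank25}. Let $G=\Omega\setminus\overline\D$. For an insulator
let $X$ consist of the functions in $H^1(G)$ with mean zero on $\partial\Omega$,
and for a perfect conductor of those which vanish on $\partial\D$. The potential
$u\in X$ is defined by
$\int_G\nabla u\cdot\nabla\phi\dx=\int_{\partial\Omega}f\phi\ds$ for all
$\phi\in X$.

The angular eigenfunctions now live on $(\alpha_i,2\pi)$. They are multiples of
$\cos\gamma_{ij}(\theta-\alpha_i)$, $j\ge0$, for the insulator, and of
$\sin\gamma_{ij}(\theta-\alpha_i)$, $j\ge1$, for the conductor, where
$\gamma_{ij}=j\pi/(2\pi-\alpha_i)$. If $\alpha_i<\pi$, then
$1/2<\gamma_{i1}<1<\gamma_{i2}$, and we define $s_i$ and $S_i$ as before, on the
exterior sector only. If $\alpha_i>\pi$, then $\gamma_{i1}>1$ and the
corresponding functions already belong to $H^1(G)$, so we put $s_i=0$ and
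$S_i=\{0\}$. Let $V=H^1(G)\oplus S_1\oplus\dots\oplus S_n$. As in
Remark~\ref{rem:regularity}, $V\subset H^\gamma(G)$ for some $\gamma\in(1/2,1)$.

\begin{theorem}
In both cases the limit \eqref{eq:def} exists in $L^2(\Omega')$ for every open
set $\Omega'\subset G$ with positive distance from $\D$. Its trace on
$\partial\Omega$ is the derivative of $\Lambda_f$ in direction $h$. It is the
only harmonic function $w\in V$ with $\partial_\nu w=0$ on $\partial\Omega$ and
\begin{align*}
  \partial_\nu w&=\partial_\tau\bigl((h\cdot\nu)\,\partial_\tau u\bigr)
    \ \text{ on the edges},\quad\int_{\partial\Omega}w\ds=0
    &&\text{(insulator)},\\
  w&=-(h\cdot\nu)\,\partial_\nu u\ \text{ on the edges}
    &&\text{(perfect conductor)}.
\end{align*}
\end{theorem}

\begin{proof}
Replace $\Omega$ by $G$, $H^1_\diamond(\Omega)$ by $X$, and $\sigma$ by one. For
the conductor, restrict all test functions to those which vanish on $\partial\D$.

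The first part of the proof of Theorem~\ref{thm:existence} gives $\dot u\in X$
and $\norm e_{H^1(G)}=O(\eps^2)$. Extend $\ut$, $u$, and $\dot u$ to $\Omega$ by
a fixed bounded linear extension operator. Then $\ut\circ\Phi^{-1}$ extends
$u_h$, and the rest of that proof applies without change. So
$u_h'=\dot u-H\cdot\nabla u$ in $G$.

By even or odd reflection $u$ is smooth up to the edges. The proofs of
Lemmas~\ref{lem:separation} and~\ref{lem:H2} carry over with the new
eigenfunctions, for functions that satisfy the homogeneous boundary condition on
the edges. If $\alpha_i>\pi$, the term with $\yt$ is absent and the sum in the
proof of Lemma~\ref{lem:H2} starts at $j=1$. Uniqueness and $u_h'\in V$ follow
as before.

Finally, \eqref{eq:flux} becomes
$\int_G\nabla u_h'\cdot\nabla\phi\dx=\int_{\partial\D}p\,\partial_\tau\phi\ds$.
For the insulator $p=(h\cdot\nu)\,\partial_\tau u$ on the edges, and this is the
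weak form of the stated Neumann problem. For the conductor the right-hand side
vanishes, so $u_h'$ is harmonic with zero Neumann data on $\partial\Omega$. Its
values on the edges follow from $\dot u=\partial_\tau u=0$ there.
\end{proof}

\end{document}
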